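# Exact Criteria for Photon Correlation Spectroscopy of a Single Quantum Dot

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive necessary and sufficient conditions for a set of photon correlation functions to come from a given level scheme of an incoherently pumped quantum dot. They cover any number of resolved lines and any finite number of unobserved states, and require no knowledge of the detection efficiency. For the biexciton cascade they reduce to explicit inequalities, which also give the best possible bounds on the absolute photon fluxes. One consequence is a sum rule for histogram areas that is unaffected by detector jitter. In a multiexciton ladder it decides whether two lines are adjacent, even when asymmetric bunching gives the wrong answer. Coherent driving violates it beyond an explicit detuning. The same areas test charged-exciton assignments and bound the exciton spin-flip rate.

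---

Photon correlations have been used to assign the emission lines of single quantum dots (QDs) since 2001 [1–3]. Kiraz *et al.* [1] found that the biexciton–exciton cross-correlation is bunched on one side of zero delay and antibunched on the other, and took this as proof of a cascade. They also used an asymmetric dip to argue for a charged exciton, and attributed missing polarization correlations to spin decoherence. Such signatures remain standard [4]. They are made quantitative by fitting rate equations with a chosen set of states [5–7], but a fit says little about models with further dark or charged states. Tests that avoid fitting can exclude a noisy two-level emitter [8] or detect coherence in a dimer [9]. For general Markov networks, waiting times between observed transitions reveal hidden paths [10–12], and unknown efficiencies can be recovered if the reverse transitions are also observed [13]. The closest mathematical results are Kingman's characterization of Markov transition probabilities through excursions [14] and O'Cinneide's characterization of absorption times [15]. To our knowledge, it has remained unknown which sets of correlation functions a cascade can produce.

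In this letter we answer that question for every level scheme. We follow Kingman's excursion method and use O'Cinneide's theorem. The new difficulty is that the data form a rectangular table of transition probabilities with unknown normalizations, while the emitting transitions must themselves be present in the model. Our criterion is exact: if it fails, no added states can rescue the assignment, and if it holds, we construct an emitter that reproduces all the data. We then derive tests that survive arbitrarily slow detectors and apply them to the three questions of Ref. [1]. All results are analytical.

By an *emitter* we mean a finite, irreducible system of rate equations. The rate from state $i$ to state $j$ is $Q_{ij}$, and the steady state is $\pi$. Line $\alpha$ is a transition from an upper state $u_\alpha$ to a different lower state $l_\alpha$. Its radiative rate $\gamma_\alpha>0$ is all or part of $Q_{u_\alpha l_\alpha}$, and its photon flux is $J_\alpha=\gamma_\alpha\pi_{u_\alpha}$. States related by a symmetry of the rates, such as Kramers partners in an unpolarized experiment, may be merged into one. The normalized correlation for a $\beta$ photon at a time $\tau>0$ after an $\alpha$ photon is

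$$g_{\alpha\beta}(\tau)=\exp(Q\tau)_{l_\alpha u_\beta}\big/\pi_{u_\beta},\tag{1}$$

whatever the detection efficiencies. A cross-correlation histogram shows $g_{\alpha\beta}$ on one side and $g_{\beta\alpha}$ on the other.

A *level scheme* specifies which of the states $u_\alpha,l_\alpha$ coincide. Let $S$ contain those that are the upper state of one line and the lower state of another, $U$ those that are only upper, and $L$ those that are only lower. By Eq. (1), the data must form a table $G_{l_\alpha u_\beta}=g_{\alpha\beta}$ with rows in $S\cup L$ and columns in $S\cup U$. Its entries must tend to 1 at long delay and have rational Laplace transforms, which we denote by a hat. We take any real table with these properties as given. A further requirement is

**(i)** $G_{ii}(0^+)=1/\pi_i$ with some $\pi_i>0$ for each $i\in S$, and all other entries vanish at $0^+$.

This is the signature of Ref. [1] at perfect resolution: $g_{\alpha\beta}(0^+)>0$ exactly when $l_\alpha=u_\beta$.

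To state the remaining requirement, let $\mathcal P$ be the class of functions

$$\varphi(s)=c+x(s-K)^{-1}y .\tag{2}$$

Here $c$, the row $x$, the column $y$ and the off-diagonal entries of the matrix $K$ are nonnegative, and all eigenvalues of $K$ have negative real part. These are the nonnegative multiples of the transforms of phase-type distributions. O'Cinneide's theorem [15] makes membership directly testable. A rational $\varphi$ with finite $c=\varphi(\infty)\ge0$ lies in $\mathcal P$ if and only if either $\varphi=c$, or the inverse transform of $\varphi-c$ is positive for all $\tau>0$ and $\varphi$ has a unique, negative, pole of largest real part.

Given trial fluxes $J_\alpha>0$, let $\mathsf J_{ji}$ be the total flux of the lines from $j$ to $i$, and let $\Pi_S=\mathrm{diag}(\pi_i)_{i\in S}$. From the data we form

$$N=(1+\hat G\mathsf J)^{-1}\hat G,\tag{3}$$

$$\begin{aligned}W&=s\Pi_S-N_{SS}^{-1},& E&=N_{SS}^{-1}N_{SU},\\ F&=N_{LS}N_{SS}^{-1},& T&=N_{LU}-N_{LS}N_{SS}^{-1}N_{SU}.\end{aligned}\tag{4}$$

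Condition (i) gives $W=O(1)$, $E,F=O(s^{-1})$ and $T=O(s^{-2})$ at large $s$. Let $W'$ be $W$ with the constants $W_{ii}(\infty)$ subtracted from its diagonal. The second requirement is

**(ii)** every entry of $W'$, $E$, $F$ and $T$ belongs to $\mathcal P$.

Our main result is the following criterion. *An emitter with the given level scheme, correlation functions and fluxes exists if and only if (i) and (ii) hold.*

To prove necessity, put $\Pi=\mathrm{diag}(\pi)$ and $\Phi=\Pi Q-\mathsf J$, with $\mathsf J$ padded by zeros. The off-diagonal entries of $\Phi$ are nonnegative. By Eq. (1), $\hat G$ is the block of $(s\Pi-\Phi-\mathsf J)^{-1}$ with rows $S\cup L$ and columns $S\cup U$. The resolvent identity shows that the same block of $(s\Pi-\Phi)^{-1}$ equals $\hat G-\hat G\mathsf J$ times itself, so it is $N$. Let $R$ be the set of all states outside $S$, and $Y=(s\Pi_R-\Phi_{RR})^{-1}$. Block inversion gives

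$$W=\Phi_{SS}+\Phi_{SR}Y\Phi_{RS},\quad E=(\Phi_{SR}Y)_{SU},\quad F=(Y\Phi_{RS})_{LS},\quad T=Y_{LU}.\tag{5}$$

The matrix $\Pi^{-1}\Phi$ generates the dynamics stopped at the first emission, which occurs with certainty. Its principal submatrix $\Pi_R^{-1}\Phi_{RR}$ therefore qualifies as $K$ in Eq. (2), and (ii) follows.

To prove sufficiency we build the emitter. If $\varphi$ has the form (2) with $c=0$, then

$$(s+\lambda)\varphi=xy+x(K+\lambda)(s-K)^{-1}y$$

lies in $\mathcal P$ for all large $\lambda$. If $\varphi=O(s^{-2})$, then $xy=0$ and the step can be repeated. We can thus fix $\lambda$ so that every entry of

$$\Psi=\begin{pmatrix}W'&(s+\lambda)E\\ (s+\lambda)F&(s+\lambda)^2T\end{pmatrix}$$

lies in $\mathcal P$. The rows of $\Psi$ are labeled by $S\cup L$ and its columns by $S\cup U$.

Now define a matrix $s\Pi'-\Phi'$, with $\Pi'=\mathrm{diag}(\pi')$, as follows. Its diagonal entries are $s\pi_i-W_{ii}(\infty)$ on $S$ and $s+\lambda$ on $L\cup U$. For each entry $\Psi_{ij}=c+x(s-K)^{-1}y$, add a separate group of states on which $\Pi'=1$ and $\Phi'=K$. Connect $i$ to this group by the row $x$, and the group to $j$ by the column $y$. If $i\ne j$, set $\Phi'_{ij}=c$; if $i=j$, then $c=0$. All other entries vanish. Eliminating the groups leaves, in the order $S,L,U$,

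$$\begin{pmatrix}s\Pi_S-W&0&-(s+\lambda)E\\ -(s+\lambda)F&s+\lambda&-(s+\lambda)^2T\\ 0&0&s+\lambda\end{pmatrix}.$$

For this matrix $Y_{LL}$ and $Y_{UU}$ equal $(s+\lambda)^{-1}$, $Y_{LU}=T$ and $Y_{UL}=0$. The block inversion (5) therefore returns the prescribed $W,E,F,T$. These determine $N$, and $N$ determines $\hat G=(1-N\mathsf J)^{-1}N$. Hence

$$G_{ij}(\tau)=\exp(M\tau)_{ij}/\pi'_j,\qquad M=\Pi'^{-1}(\Phi'+\mathsf J),$$

and $M$ has nonnegative off-diagonal entries.

It remains to make the dynamics conserve probability. Since $G_{ij}\to1$, the graph of $M$ leads from every state of $S\cup L$ to every state of $S\cup U$. Each state of $U$ is left by a line, and each state of $L$ is entered by one. So $S\cup L\cup U$ lies in a single strongly connected class, and we discard the other classes without changing $G$. By the Perron–Frobenius theorem, $\exp[(M-\mu)\tau]_{ij}\to r_iv_j$ for some real $\mu$ and positive vectors with $\sum_i r_iv_i=1$. The limit $G_{ij}\to1$ forces $\mu=0$ and $r_iv_j=\pi'_j$ for $i\in S\cup L$, $j\in S\cup U$. We may therefore take $r=1$ on $S\cup L$ and $v=\pi'$ on $S\cup U$. Then

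$$Q_{ij}=M_{ij}r_j/r_i,\qquad \pi_i=r_iv_i$$

are an irreducible rate matrix and its steady state, and Eq. (1) reproduces $G$. For each line, $\pi_uQ_{ul}=\pi'_uM_{ul}\ge\mathsf J_{ul}$, so the radiative rates $J_\alpha/\pi_{u_\alpha}$ are allowed. This completes the proof.

The criterion is explicit for the biexciton cascade. Let line 2 go from the biexciton $B$ to the exciton $X$, and line 1 from $X$ to the empty dot $0$. Then $g_{21}$ is the bunched side of the cross-correlation and $\pi_X=1/g_{21}(0^+)$. The measured functions define four kernels,

$$\hat f=\frac{\hat g_{11}}{\hat g_{21}},\quad \hat e=\frac{\hat g_{22}}{\hat g_{21}},\quad \hat t=\hat g_{12}-\frac{\hat g_{11}\hat g_{22}}{\hat g_{21}},\quad \hat w=\pi_Xs-\frac1{\hat g_{21}}+\text{const},\tag{6}$$

with the constant chosen so that $\hat w(\infty)=0$. *The data come from a cascade if and only if (i) holds, these four transforms lie in $\mathcal P$, and some $J_1,J_2>0$ satisfy*

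$$f\ge J_2t,\qquad e\ge J_1t,\qquad w+J_1J_2t\ge J_1f+J_2e\tag{7}$$

*at every delay. The true fluxes obey (7). Conversely, for every positive solution and every $0<\theta<1$, some emitter with the same correlations has fluxes $\theta J_1,\theta J_2$.*

Indeed, inserting the $2\times2$ table into Eqs. (3) and (4) gives

$$T=\hat t,\quad F=\hat f-J_2\hat t,\quad E=\hat e-J_1\hat t,\quad W'=\hat w-J_1\hat f-J_2\hat e+J_1J_2\hat t .\tag{8}$$

Solving for $\hat t,\hat f,\hat e,\hat w$ expresses each as a nonnegative combination of $T,F,E,W'$. Since $\mathcal P$ is closed under such combinations, the conditions are necessary.

For the converse, write $V(J)=w-J_1f-J_2e+J_1J_2t$. The inequalities (7) imply $w\ge J_1f$ and $w\ge J_2e$, so

$$V(\theta J)=\theta^2V(J)+\theta(1-\theta)(2w-J_1f-J_2e)+(1-\theta)^2w\ge(1-\theta)^2w .$$

Likewise $f-\theta J_2t\ge(1-\theta)f$ and $e-\theta J_1t\ge(1-\theta)e$. All three functions are thus positive. In each of them, every term is bounded by a multiple of the first kernel ($w$, $f$ or $e$), so no term has a leading pole further to the right. The lower bounds prevent the leading pole of that kernel from cancelling. O'Cinneide's theorem now gives (ii) at the fluxes $\theta J$.

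Two consequences are immediate. First, $t\ge0$ gives an inequality between convolutions over $[0,\tau]$,

$$g_{21}*g_{12}\ \ge\ g_{11}*g_{22},\tag{9}$$

which contains no adjustable parameter. By Eq. (5), $\pi_Bt(\tau)$ is the probability that an initially empty dot is in $B$ at time $\tau$ without having visited $X$. The data thus isolate biexciton formation through charged or dark states, without a model for those states.

Second, dividing the count rates by the largest fluxes allowed by (7) gives the best lower bounds on the detection efficiencies that hold for all emitters with these correlations. This extends to cascades the inverse thinning of a single renewal process [16], and the bound can be exact. Consider three levels with capture rates $P_1,P_2$ and radiative rates $\Gamma_1,\Gamma_2$. Then

$$t=0,\quad f=P_1\exp(-P_1\tau),\quad e=\Gamma_2\exp(-\Gamma_2\tau),\quad w=\pi_X(\Gamma_1f+P_2e).$$

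If $P_1<\Gamma_2$, the long-delay limit of (7) gives $J_1\le\pi_X\Gamma_1$, which is the true exciton flux.

We next turn to finite time resolution, which blurs condition (i). Let $a_{\alpha\beta}=\int_0^\infty(g_{\alpha\beta}-1)\,d\tau$. The total area $A_{\alpha\beta}=a_{\alpha\beta}+a_{\beta\alpha}$ of a histogram is unchanged by convolution with any normalized instrument response. Uncorrelated background multiplies it by the product of the two signal fractions, which must be divided out. Define

$$D_{\alpha\beta}=A_{\alpha\beta}-\tfrac12(A_{\alpha\alpha}+A_{\beta\beta}).$$

Let $m(i,j)$ be the mean first-passage time from $i$ to $j$, and let $C(i,j)=m(i,j)+m(j,i)$ be the round-trip time. *Every emitter obeys the sum rule*

$$D_{\alpha\beta}=m(l_\alpha,u_\alpha)+m(l_\beta,u_\beta)-m(l_\alpha,u_\beta)-m(l_\beta,u_\alpha)\ \ge\ -C(l_\alpha,u_\beta),\tag{10}$$

*with equality exactly when every path from $l_\beta$ to $u_\alpha$ visits $u_\beta$ and then $l_\alpha$.*

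To see this, put $Z_{ij}=\int_0^\infty[\exp(Q\tau)_{ij}-\pi_j]\,d\tau$. The standard identity $\pi_jm(i,j)=Z_{jj}-Z_{ij}$ [17] gives

$$a_{\alpha\beta}=Z_{u_\beta u_\beta}/\pi_{u_\beta}-m(l_\alpha,u_\beta),\tag{11}$$

and the $Z$ terms cancel in $D_{\alpha\beta}$. The inequality is the statement $m(l_\beta,u_\alpha)\le m(l_\beta,u_\beta)+m(u_\beta,l_\alpha)+m(l_\alpha,u_\alpha)$. Its right side is the mean time to reach $u_\alpha$ after the two prescribed visits. This equals the unrestricted time exactly when no path can omit them.

For the cascade, $C(l_2,u_1)=0$. Expanding Eq. (6) with $\hat g_{\alpha\beta}=1/s+a_{\alpha\beta}+O(s)$ gives $\hat t(0)=D_{21}$ and $\hat f(0)=\hat e(0)=1$. Integrating (7) then yields

$$0\le D_{21}\le\min(1/J_1,\,1/J_2).\tag{12}$$

A negative $D_{21}$ excludes every rate-equation cascade. Within a cascade, $D_{21}=0$ exactly when all routes from the empty dot to the biexciton pass through the exciton. A positive value proves that another route exists. It also shows that each efficiency is at least $D_{21}$ times the count rate, a continuous-wave analog of Klyshko's calibration [18].

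When carriers enter and leave in pairs, the sum rule identifies a cascade outright. Take a ladder of any length, with rate $P_n$ from level $n-1$ to $n$ and rate $\Gamma_n$ back, and let line $n$ be the downward step. Equality holds in Eq. (10) for lines $k>j$. The flux across step $n$ is $I_n=\pi_{n-1}P_n$, and the two passage times across it are $\sum_{i<n}\pi_i/I_n$ and $\sum_{i\ge n}\pi_i/I_n$. Therefore

$$D_{kj}=-\sum_{n=j+1}^{k-1}\frac1{I_n}.\tag{13}$$

*Two lines of a ladder form a direct cascade if and only if $D_{kj}=0$. Otherwise $D_{kj}\le-1/\max_nP_n$, however short-lived the intermediate levels are.* If a single step is skipped, $-1/D_{kj}$ is its absolute flux.

The asymmetry of the cross-correlation has no such gap. Take levels $0$ to $3$, observe lines 3 and 1, and let $\Gamma_2\to\infty$. Level 2 then passes immediately to level 1. Using detailed balance in the form $g_{13}=\exp(Q\tau)_{30}/\pi_0$, we find

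$$g_{31}\to1+\frac{\Gamma_1}{P_1}\exp[-(P_1+\Gamma_1)\tau],\qquad g_{13}\to\Gamma_3\exp(-\Gamma_3\tau)*\big(1-\exp[-(P_1+\Gamma_1)\tau]\big).$$

Both functions remain bounded, so the limits also hold after instrumental broadening. There is bunching on one side and antibunching on the other, and $\Gamma_1=2.4P_1$ gives the peak height of 3.4 quoted in Ref. [1]. Yet the two lines share no state, and $D_{31}$ tends to $-(P_1+\Gamma_1)/(P_1P_2)$. The assignment in Ref. [1] has independent support, but at finite resolution its correlation signature alone is not a proof.

The sum rule also detects coherent dynamics. Drive the three cascade levels with two lasers, so that in the rotating frame

$$H=\Delta\big(|X\rangle\langle X|+|B\rangle\langle B|\big)+\big(\Omega_1|X\rangle\langle0|+\Omega_2|B\rangle\langle X|+\text{h.c.}\big),\qquad\Omega_1,\Omega_2>0 .$$

Include radiative decay at rates $\Gamma_1,\Gamma_2$, and count all photons of each transition. Condition (i) still holds. *Nevertheless, $D_{21}<0$ exactly when*

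$$\Delta^2>\frac{\Gamma_1\Gamma_2}4+\Omega_2^2+\frac{\Gamma_1\Omega_1^2}{\Gamma_1+\Gamma_2}.\tag{14}$$

For the proof, let $\mathcal L$ be the Liouvillian. It is irreducible, so it has a unique attracting steady state $\rho$ of full rank. Take $\int_0^\infty\exp(\mathcal L\tau)(|0\rangle\langle0|-|X\rangle\langle X|)\,d\tau$ and add a multiple of $\rho$ to obtain a matrix $z$ with $z_{XX}=0$. Then $\mathcal Lz=|X\rangle\langle X|-|0\rangle\langle0|$, and the regression theorem gives $D_{21}=z_{BB}/\rho_{BB}$. With $c_1=\Gamma_1/2+i\Delta$, $c_2=(\Gamma_1+\Gamma_2)/2$ and $c_3=\Gamma_2/2+i\Delta$, the off-diagonal equations are

$$\begin{aligned}c_1z_{X0}&=-i(\Omega_1z_{00}+\Omega_2z_{B0}),\\ c_2z_{BX}&=i(\Omega_1z_{B0}+\Omega_2z_{BB}),\\ c_3z_{B0}&=i(\Omega_1z_{BX}-\Omega_2z_{X0}).\end{aligned}$$

They give $z_{B0}=-\Omega_1\Omega_2(c_2z_{00}+c_1z_{BB})/\zeta$, where $\zeta=c_1c_2c_3+\Omega_2^2c_2+\Omega_1^2c_1$. The diagonal equations, $2\Omega_1\mathrm{Im}\,z_{X0}=-1$ and $2\Omega_2\mathrm{Im}\,z_{BX}+\Gamma_2z_{BB}=0$, then take the form

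$$q_0z_{00}-\kappa z_{BB}=1,\qquad q_Bz_{BB}-\kappa z_{00}=0,\qquad\kappa=2\Omega_1^2\Omega_2^2\,\mathrm{Re}(1/\zeta),$$

with real constants $q_0,q_B$. For arbitrary real $z_{00},z_{BB}$, with the coherences fixed as above,

$$q_0z_{00}^2-2\kappa z_{00}z_{BB}+q_Bz_{BB}^2=-\mathrm{tr}(z\mathcal Lz)=\Gamma_2z_{BB}^2+\Gamma_1|z_{X0}|^2+2c_2|z_{BX}|^2+\Gamma_2|z_{B0}|^2 .$$

This form is positive definite, so $z_{BB}=\kappa/(q_0q_B-\kappa^2)$ has the sign of $\mathrm{Re}\,\zeta$. Writing out $\mathrm{Re}\,\zeta<0$ gives Eq. (14). In this regime three histogram areas show that no rate-equation cascade describes the dot, even if the detectors resolve none of its dynamics. The example also shows that (i) does not imply (ii).

A third line $c$, such as the candidate charged exciton of Ref. [1], is tested completely by adding it to the table $G$. The areas give a simpler test. Applying $|m(l_1,j)-m(l_c,j)|$ bounds from the triangle inequality, namely $-m(l_c,l_1)\le m(l_1,j)-m(l_c,j)\le m(l_1,l_c)$, to Eq. (10) gives

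$$|D_{1c}|\le C(l_1,l_c).\tag{15}$$

A nonzero $D_{1c}$ therefore proves that line $c$ does not leave the dot empty. This excludes every neutral single-exciton assignment, including dark and excited excitons. An asymmetric dip does not. If $l_c=0$, the two sides of the histogram are $g_{1c}=g_{cc}$ and $g_{c1}=g_{11}$, and these generally differ.

Finally, resolve both cascade lines into the polarizations $H$ and $V$ of the exciton eigenstates. In the polarization contrast of the areas, the terms with the exciton photon first cancel, because all of them describe passage from $0$ to $B$. Equation (11) leaves

$$A_{2H,1H}+A_{2V,1V}-A_{2H,1V}-A_{2V,1H}=C(H,V).\tag{16}$$

The contrast is thus always positive, and by the renewal theorem its inverse is the rate of passages from $H$ to $V$. Between the last departure from $H$ and the arrival in $V$, the only cascade photons possible are $1H$ at the start and $2V$ at the end. Passages without any such photon therefore occur at a rate of at least

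$$1/C(H,V)-J_{1H}-J_{2V}.$$

Since the criterion bounds the two fluxes, a sufficiently small contrast proves that the exciton changes polarization by an unobserved process, and bounds its rate from below. This concerns populations only, and does not measure the coherence needed for entanglement.

In summary, we have determined exactly which photon correlation functions and fluxes are compatible with a given level scheme, with no limit on the number of hidden states. The assumption we retain is that each line is a single transition, up to symmetry. A failed test can therefore also signal overlapping lines or slowly fluctuating rates. The full criterion requires deconvolved histograms, and we have not treated statistical errors. The area relations need only auto- and cross-correlations recorded under the same excitation, and can be applied with existing detectors.

---

[1] A. Kiraz *et al.*, arXiv:cond-mat/0108450; Phys. Rev. B **65**, 161303(R) (2002).

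[2] E. Moreau *et al.*, Phys. Rev. Lett. **87**, 183601 (2001).

[3] D. V. Regelman *et al.*, Phys. Rev. Lett. **87**, 257401 (2001).

[4] R. M. Pettit *et al.*, arXiv:2203.06280.

[5] M. H. Baier, A. Malko, E. Pelucchi, D. Y. Oberli, and E. Kapon, Phys. Rev. B **73**, 205321 (2006).

[6] J. Suffczyński *et al.*, Phys. Rev. B **74**, 085319 (2006).

[7] H. Nakajima *et al.*, Phys. Rev. B **88**, 045324 (2013).

[8] L. Lachman *et al.*, arXiv:2407.13273.

[9] C. Sánchez Muñoz and F. Schlawin, Phys. Rev. Lett. **124**, 203601 (2020).

[10] J. van der Meer, B. Ertel, and U. Seifert, Phys. Rev. X **12**, 031025 (2022).

[11] P. E. Harunari, A. Dutta, M. Polettini, and É. Roldán, Phys. Rev. X **12**, 041026 (2022).

[12] A. M. Maier, U. Seifert, and J. van der Meer, Phys. Rev. Research **7**, 033067 (2025).

[13] A. M. Maier, B. Häsler, and U. Seifert, arXiv:2511.14679.

[14] J. F. C. Kingman, *Regenerative Phenomena* (Wiley, London, 1972).

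[15] C. A. O'Cinneide, Stochastic Models **6**, 1 (1990).

[16] N. Yannaros, J. Appl. Probab. **25**, 822 (1988).

[17] D. Aldous and J. A. Fill, *Reversible Markov Chains and Random Walks on Graphs* (2002), Chap. 2, which treats general irreducible chains.

[18] D. N. Klyshko, Sov. J. Quantum Electron. **10**, 1112 (1980).
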